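# Photon Scattering in a Long Trapped Ion Quantum Computer: A Sixth-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

The smallest spontaneous emission error of a Raman gate between distant ions in a static, equally spaced chain of $N$ ions is determined up to a constant factor, for gates of duration $O(N)$ that use the transverse modes. With the phonon frequencies held fixed, the error grows as $N^{1/6}$, in place of the familiar $N^{1/2}$. A gate with this scaling is constructed, and it is proved that no sequence of laser pulses, applied to any number of ions, has a smaller exponent.

## 1 Introduction

In 1995 Cirac and Zoller showed how the collective motion of trapped ions could carry quantum information between any two members of a chain [1]. Two years later Hughes *et al.* worked out the requirements of such a computer and took the error per gate as its figure of merit [2]. For qubits driven by Raman transitions, the spontaneous emission error is independent of the pulse duration. At a fixed bus frequency they found that it grows as $N^{1/2}$, and they pointed out that this growth is an obstacle to fault tolerance. The square root arises because a normal mode is shared among all $N$ ions.

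Gate design has since advanced greatly. However, we know of no gate that joins distant ions in a static trap, at a fixed bus frequency, with a smaller exponent. In this paper we reduce the exponent to $1/6$ and prove that this value is optimal.

The idea is to use a travelling wave packet as the bus. A packet centred on the inflection point of the dispersion relation can cross the chain while occupying only about $N^{1/3}$ sites. The coupling of one ion to the packet is therefore of order $N^{-1/6}$. Packets of this kind were proposed for communication in spin rings by Osborne and Linden [3]. A gate demands more, because the motion must be restored exactly, here in a finite chain with long-range forces.

Section 2 defines the cost of a gate and states the results, and section 3 compares them with existing schemes. The proofs occupy section 4. Section 5 discusses magnitudes and limitations, and section 6 concludes.

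## 2 The Cost of a Quantum Gate

Consider $N$ ions of mass $M$ at the points $nx_0$, $n=1,\dots,N$. They are confined radially by an RF field of secular frequency $\omega_r$. Axial confinement is supplied by the static field that the missing charges of an infinite lattice would produce, which gives exactly equal spacing (such strings are studied in [4]). Small displacements in one transverse direction obey $\ddot q=-Kq$, with

$$K=\big(\omega_r^2-2\zeta(3)\kappa\big)I+\kappa T,\qquad \kappa=\frac{e^2}{4\pi\epsilon_0Mx_0^3},\tag{2.1}$$

where $T_{mn}=|m-n|^{-3}$ for $m\ne n$ and $T_{nn}=0$. We hold $\omega_r$ and $\kappa$ fixed, with $\omega_r^2>\frac72\zeta(3)\kappa$, so that the chain is stable for every $N$. We put $\hbar=\omega_r=1$ and $L=N+1$.

Let $\omega_p^2$ and $b^{(p)}$ be the eigenvalues and normalized eigenvectors of $K$. In the interaction picture, the laser phase at the $n$-th ion is

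$$\hat X_n(t)=\sum_p\eta_pb^{(p)}_n\big(\hat a_pe^{-i\omega_pt}+h.a.\big),\qquad \eta_p=\eta\sqrt{\omega_*/\omega_p}.\tag{2.2}$$

Here $\eta$ is the single-ion Lamb-Dicke parameter at a reference frequency $\omega_*$, defined in section 4.1.1. The commutators are numbers:

$$[\hat X_m(t),\hat X_n(s)]=-iG_{mn}(t-s),\qquad G_{mn}(t)=2\sum_p\eta_p^2b^{(p)}_mb^{(p)}_n\sin\omega_pt.\tag{2.3}$$

We allow any Hamiltonian $\hat H=\sum_n\hat H_n$ of the form

$$\hat H_n(t)=\hat h_n(t)+\tfrac12\big[\hat Y_n(t)e^{i\hat X_n(t)}+h.a.\big]+\hat Z_n(t)\hat X_n(t).\tag{2.4}$$

The operators $\hat h_n$, $\hat Y_n$ and $\hat Z_n$ act on the internal levels of ion $n$, and are otherwise arbitrary. The first term describes single-ion operations, which we treat as free. The second is the full laser coupling, and the third is its Lamb-Dicke form. The Rabi frequency is $\Omega_n=\|\hat Y_n\|+\|\hat Z_n\|$, and the total *pulse area* is

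$$\mathcal A=\sum_n\mathcal A_n,\qquad \mathcal A_n=\int\Omega_n(t)\,dt.\tag{2.5}$$

For balanced Raman beams, both $\Omega_n$ and the scattering rate are proportional to the intensity. To first order the error is therefore $\varepsilon=\varepsilon_0\mathcal A$, where $\varepsilon_0$ depends only on the ion species and the optical configuration [2, 5].

Our gate uses only the usual spin-dependent force [6],

$$\hat H_n=F_n(t)\,\hat\sigma_n\hat X_n(t),\qquad F_n=\mathrm{Re}\,f_n,\tag{2.6}$$

with $\hat\sigma_n$ a Pauli operator. For this gate we charge the full envelope $|f_n|\ge|F_n|$ as the Rabi frequency.

In the statements below, $C$ and $c$ denote positive constants that depend only on $\kappa$ and, where it appears, on $R$.

**Result A.** *Let $N$ be sufficiently large. A CNOT gate between any two ions can be realized exactly, for every initial state of the motion, by forces (2.6) and a bounded number of single-qubit rotations. Its duration $t_g$, area and peak Rabi frequency satisfy*

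$$t_g\le CN,\qquad \eta\mathcal A\le CN^{1/6},\qquad \eta\,\max\Omega_n\le CN^{-1/6}.\tag{2.7}$$

*If the two ions are at least $N^{3/4}$ sites apart and at least $N^{1/2}$ sites from the ends, no other ion need be illuminated, and*

$$\eta\mathcal A\le13.1\,(\gamma N)^{1/6}.\tag{2.8}$$

*The constant $\gamma$ is given by (4.2); it tends to $0.427$ as $\kappa\to0$.*

**Result B.** *Fix $R$, and let any Hamiltonian (2.4) act for a time $t_g\le RN$. Let a control and a target qubit be $d$ sites apart. The target starts in $|0\rangle$, while the other ions and the motion start in any state independent of the control. Suppose that, for each of the control values 0 and 1, the target ends with that value with probability at least $3/4$. Then*

$$(\eta\mathcal A)^2\ge\frac{c\,d}{d^{3/5}+\min(d,t_g)^{2/3}}\ge\frac c2\,d^{1/3}.\tag{2.9}$$

Thus the least error for the most costly pair is of order $\varepsilon_0N^{1/6}/\eta$. Moreover, this error cannot be attained in a time $o(N)$.

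## 3 Existing Gate Schemes

The earlier approaches fall into four groups.

1. *Single-mode gates* [1, 6]. These have $\eta\mathcal A\propto N^{1/2}$.

2. *Local gates* [7, 8]. For neighbouring ions the cost can be made independent of $N$. Relaying a gate over $d$ sites then requires an area proportional to $d$.

3. *Optimized multimode gates* [9, 10, 11]. These minimize a quadratic measure of the drive. Blümel *et al.* find that the optimal pulses have nearly constant amplitude [9]. Peleg *et al.* find numerically that the amplitude for one pair scales as $N^{1/2}/\eta t_g$ [10]. At constant amplitude, this again means $\eta\mathcal A\propto N^{1/2}$.

4. *Changing the bus.* The coupling can be increased by modulating the trap [12] or by lowering the bus frequency. Savill-Brown *et al.* find numerically that the number of kicks in a fast axial gate varies little up to about 40 ions [13], in traps whose centre-of-mass frequency falls roughly as $N^{-0.9}$. They also identify the round trip of a phonon as the time scale for a distant gate. Such methods alter the effective value of $\eta$, which we hold fixed, as in [2].

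On the side of limitations, ref. [9] bounds the power needed by the force Hamiltonian, and Jünemann *et al.* bound the spread of correlations in terms of the phonon propagator [14]. Result B is in the spirit of the latter. It constrains the total area, however this is shared among the ions, and it is attained.

## 4 Theory of Wave Packet Gates in a Linear Trap

### 4.1 Phonon Modes

#### 4.1.1 The Dispersion Relation

Define

$$\lambda(k)=2\sum_{j\ge1}\frac{\cos jk}{j^3},\qquad \omega(k)^2=1+\kappa[\lambda(k)-\lambda(0)].\tag{4.1}$$

On $(0,\pi)$ we have $\lambda''=2\ln(2\sin\frac k2)$ and $\lambda'''=\cot\frac k2>0$. Hence $\lambda'$ is convex, and since it vanishes at both ends it is negative.

At any zero of $\omega''$, differentiation of (4.1) gives $2\omega\omega'''=\kappa\lambda'''>0$. Also $\omega''$ is negative near $0$ and positive at $\pi$. There is therefore exactly one inflection point $k_*$. We write

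$$\omega_*=\omega(k_*),\qquad v=-\omega'(k_*)=\max|\omega'|,\qquad \gamma=\frac{\omega'''(k_*)}{2v}=\frac{\cot(k_*/2)}{2|\lambda'(k_*)|}.\tag{4.2}$$

As $\kappa\to0$, $k_*\to\pi/3$, where $|\lambda'|\approx2.030$.

#### 4.1.2 Modes of the Finite Chain

The matrix $T$ is a Toeplitz matrix with symbol $\lambda$, so each eigenvalue equals $\lambda(k)$ for some $k\in(0,\pi)$. We follow the standard device of dividing out the two zeros of $\lambda(\theta)-\lambda(k)$ [15]. Because $\lambda$ is not smooth and we need estimates near the band edges, we derive the bounds directly. The use of Bernstein functions for such quotients is familiar from Kwaśnicki's work on the half-line [16].

Let

$$\beta(\theta)=\frac{\lambda(\theta)-\lambda(k)}{2(\cos\theta-\cos k)}=\sum_{j\in\mathbb Z}\beta_je^{ij\theta}.$$

Put $\rho(x)=\frac12\ln^2x$ and $D_\theta=1-2x\cos\theta+x^2$. Inserting $j^{-3}=\int_0^1x^{j-1}\rho\,dx$ and summing the series gives

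$$\beta(\theta)=\int_0^1\frac{(1-x^2)\rho\,dx}{D_\theta D_k},\qquad \beta_j=\int_0^1\frac{x^{|j|}\rho\,dx}{D_k}.\tag{4.3}$$

Now $\max\{(1-x)^2,\sin^2\frac k2\}\le D_k\le4$ and $|\partial_k\ln D_k|\le\cot\frac k2$. With $\ell=\ln(10/k)$, it follows for $j\geq0$ that

$$\begin{gathered}\beta(\theta)\ge c,\qquad\beta_0\ge\tfrac14,\qquad 0<\beta_j\le C\min\Big\{\frac1{j+1},\frac1{k^2(j+1)^3}\Big\},\\ |\partial_k\beta_j|\le2\beta_j/k,\qquad \beta(0)\le C\ell.\end{gathered}\tag{4.4}$$

*Inverting $\beta$.* In terms of $z=2-2\cos\theta$ we have $D_\theta=(1-x)^2+xz$. Hence $\beta$ is a Stieltjes function, that is, a positive mixture of the functions $1/(z+s)$ with $s>0$. The reciprocal of such a function has the form

$$c_0+c_1z+\int\frac{z}{z+s}\,d\nu(s),$$

with $c_0$, $c_1$ and $\nu$ non-negative ([17], Theorems 6.2 and 7.3). Every non-constant Fourier coefficient of $z$ and of $z/(z+s)$ is non-positive. The doubly infinite Toeplitz matrix $Q$ of $1/\beta$ therefore has non-positive off-diagonal elements, and its rows sum to $q=1/\beta(0)\ge c/\ell$.

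Let $B$ be the matrix $(\beta_{i-j})$ restricted to a finite interval $S$ of integers, and let $J$ be the complement of $S$. Then

$$B^{-1}=Q_{SS}-Q_{SJ}Q_{JJ}^{-1}Q_{JS}.$$

The Neumann series shows that $Q_{JJ}^{-1}$ has non-negative elements. So $B^{-1}$ has non-positive off-diagonal elements, and its vector of row sums is $q\mathbf 1-qQ_{SJ}Q_{JJ}^{-1}\mathbf 1\ge q\mathbf 1$. Its diagonal elements are at most $1/\min\beta$. Consequently the absolute row and column sums of $B^{-1}$ are bounded, uniformly in $S$ and $k$.

Take $S=\{0,\dots,L\}$. Let $\Phi=(1,-\phi_1,\dots,-\phi_L)$ be the first column of $B^{-1}$, divided by its first element. Then

$$\phi_j\ge0,\qquad 1-\sum_j\phi_j\ge c/\ell,\qquad \sum_{j=1}^L\beta_{n-j}\phi_j=\beta_n\quad(1\le n\le L).$$

The last equation gives $\phi_n\le4\beta_n$. Differentiating it gives

$$\Big|\sum_j\beta_{n-j}\,\partial_k\phi_j\Big|\le4\beta_n/k,$$

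to which we apply the bound on the inverse for the interval $\{1,\dots,L\}$. In this way we obtain

$$\sum_jj\phi_j\le C/k,\qquad \sum_j|\partial_k\phi_j|\le C\ell/k.\tag{4.5}$$

Define $E(k)=\sum_j\Phi_je^{-ijk}=|E|e^{i\delta(k)}$. Since $\mathrm{Re}\,E\ge c/\ell$,

$$|\delta|<\pi/2,\qquad|\delta'|\le C\ell^2/k.\tag{4.6}$$

*The eigenvectors.* Extend a vector $(u_1,\dots,u_N)$ by zeros, and put $V_n=u_{n+1}+u_{n-1}-2u_n\cos k$. A sequence $V$ supported on $\{0,\dots,L\}$ arises in this way precisely when $\sum_jV_je^{\pm ijk}=0$. In that case

$$u_n\sin k=\sum_{j<n}V_j\sin(n-j)k.$$

The equation $Tu=\lambda(k)u$ says that $(BV)_n=0$ for $1\le n\le N$. We may take $u$ to be even or odd under reflection, so that $V_j\propto\Phi_j\pm\Phi_{L-j}$. The condition on $V$ then becomes $E\pm e^{-iLk}\bar E=0$. Thus the eigenvalues are simple, and the modes have frequencies $\omega_p=\omega(k_p)$, where the $k_p$ are exactly the solutions of

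$$\Theta(k)\equiv Lk+2\delta(k)\in\pi\mathbb Z.\tag{4.7}$$

Using this condition, the eigenvector may be written $u_n=\mathrm{Im}(e^{ink}w_n)$, with

$$w_n(k)=\frac1{|E|}\Big[\sum_{j<n}\Phi_je^{-ijk}-e^{2i\delta}\sum_{j>L-n}\Phi_je^{ijk}\Big].$$

If $\tau_n=\sum_{j\ge n}\phi_j$, eqs. (4.5) and (4.6) give

$$|w_n|\le C\ell,\qquad|w_n'|\le C\ell^3/k,\qquad|w_n-e^{i\delta}|\le C\ell(\tau_n+\tau_{L-n}).\tag{4.8}$$

Because $\sum_n\tau_n\le C/k$, the norm satisfies

$$\sum_nu_n^2=L/2+O(\ell^2/\sin k).\tag{4.9}$$

In particular, on any fixed closed subinterval of $(0,\pi)$, $\delta'$ is bounded and

$$b^{(p)}_n=\sqrt{2/L}\,\Big[\sin\big(nk_p+\delta(k_p)\big)+O\big(n^{-2}+(L-n)^{-2}+L^{-1}\big)\Big].\tag{4.10}$$

#### 4.1.3 Propagation of a Disturbance

We now show that for any two ions a distance $d=|m-n|\geq1$ apart, and for $|t|\le RN$,

$$|G_{mn}(t)|\le C\eta^2d^{-1/3},\qquad\text{and}\qquad|G_{mn}(t)|\le C\eta^2d^{-2/5}\ \text{ if }|t|\le d/2v.\tag{4.11}$$

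Since $|G_{mn}|\le C\eta^2$ always, we may assume that $d$ is large. Put $k_0=d^{-1/2}$, and let $\Lambda$ stand for any constant multiple of a fixed power of $\ln d$.

*Modes near the band edges.* For a positive operator, the inverse of a section is at most the section of the inverse. As $\lambda(0)-\lambda(\theta)\ge c\theta^2$, we have for $\epsilon>0$

$$\sum_p\frac{(b^{(p)}_n)^2}{\lambda(0)-\lambda(k_p)+\epsilon}\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{\lambda(0)-\lambda(\theta)+\epsilon}\le C\epsilon^{-1/2}.$$

The modes within $\epsilon$ of $\lambda(0)$ therefore have total weight at most $C\epsilon^{1/2}$ at each ion. The same argument applies at $\lambda(\pi)$. Taking $\epsilon=\Lambda k_0^2$, the modes outside $[k_0,\pi-k_0]$ contribute at most $\eta^2\Lambda d^{-1/2}$ to $G_{mn}$.

*The remaining modes.* On $[k_0,\pi-k_0]$, eq. (4.6) gives $\Theta'\ge L/2$. We may therefore label these modes by consecutive integers, with

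$$k_p=\bar k_p-2\delta(k_p)/L,\qquad \bar k_p=\pi p/L.$$

By (4.9), replacing $b_m^{(p)}b_n^{(p)}$ by $2u_mu_n/L$ causes an error of at most $\eta^2\Lambda d^{-1/2}$. The product $u_mu_n$ has four terms, containing factors $e^{iyk_p}$ with $y=\pm m\pm n$. Since $|\omega''|\le C\ell$,

$$t\omega(k_p)+yk_p=t\omega(\bar k_p)+y\bar k_p-\frac{2\delta(k_p)}L\big[t\omega'(k_p)+y\big]+O(\Lambda/L).$$

It remains to bound four sums of the form

$$\frac{\eta^2}L\sum_pW(k_p)\,e^{i[t\omega(\bar k_p)+y\bar k_p]},\qquad|W|\le C\ell^2,\quad|W'|\le C\ell^4/k.$$

The maximum and total variation of $W$ are at most $\Lambda$ for $k\le k_*/2$, and at most $C$ for $k\ge k_*/2$. Summation by parts thus reduces the problem to sums with $W=1$ over intervals. We split these at $k_*$, so that $\omega'$ is monotonic on each.

We use two standard estimates.

- If $\varphi'$ is monotonic and bounded, then $\sum_pe^{i\varphi(p)}$ differs by $O(1)$ from a sum of boundedly many integrals $\int e^{i\varphi(p)-2\pi i\nu p}dp$ with integer $\nu$ ([18], Lemma 4.7).
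- If $|\varphi^{(j)}|\ge\mu$ on an interval, with $\varphi'$ monotonic when $j=1$, then $|\int e^{i\varphi}|\le C\mu^{-1/j}$ ([19], Chapter VIII).

The first estimate leaves an error $O(1/L)$ and integrals

$$\int e^{i[t\omega(k)+(y-2\nu L)k]}\,dk.$$

In every case $|y-2\nu L|\ge d$, because $d<L$ and $d\le m+n\le2L-d$. If $|t|\le d/2v$, the second estimate with $j=1$ gives $O(1/d)$. Otherwise $j=2$ gives $O(d^{-1/2})$ away from $k_*$, and $j=3$ gives $O(d^{-1/3})$ near $k_*$, where $W$ has bounded variation. As $\Lambda d^{-1/2}\le Cd^{-2/5}$, this proves (4.11).

### 4.2 Laser-Ion Interactions

#### 4.2.1 A Four-Pulse Gate

Write $\tilde f(\omega)=\int f(t)e^{i\omega t}dt$, and apply forces (2.6) to ions $m<n$. By (2.3), the Magnus series ends at its second term. The first term vanishes if

$$\tilde f_m(\pm\omega_p)=\tilde f_n(\pm\omega_p)=0\quad\text{for all }p.\tag{4.12}$$

The motion is then restored exactly. Up to an overall phase, the evolution is $\exp(i\vartheta\hat\sigma_m\hat\sigma_n)$, with

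$$\vartheta=\frac12\iint F_m(s)F_n(t)\,G_{mn}(|t-s|)\,ds\,dt.\tag{4.13}$$

For $\vartheta=\pi/4$ this is a CNOT gate up to single-qubit rotations. We shall displace the motion with ion $m$, displace it again with ion $n$, and then undo the two displacements in turn, as in the single-mode gate of Milburn, Schneider and James [20].

Suppose that $d=n-m\ge N^{3/4}$. Let $\chi$ be a fixed, real, smooth function of compact support, and let $\xi=L^{1/3}(k-k_*)$. Define four pulses by their transforms at $\omega=\omega(k)$, taken to be zero outside the band:

$$\begin{aligned}\tilde g_1&=\chi(\xi)\,e^{i\Theta+idk/2},&\tilde g_2&=i\chi(\xi)\,e^{i\Theta-idk/2},\\ \tilde g_3&=-\chi(\xi)\,e^{-i\Theta+idk/2},&\tilde g_4&=-i\chi(\xi)\,e^{-i\Theta-idk/2}.\end{aligned}\tag{4.14}$$

The ideal forces are $f^0_m=g_1+g_3$ and $f^0_n=g_2+g_4$. Their transforms contain the factor $\sin\Theta$, so they satisfy (4.12) by (4.7). Physically, each ion reabsorbs its own packets after one round trip.

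The pulses are centred on the increasing times $t_a=-y_a/v$, where

$$(y_1,y_2,y_3,y_4)=(L+d/2,\;L-d/2,\;-L+d/2,\;-L-d/2).$$

To see this, note that the phase of $\tilde g_ae^{-i\omega t_a}$ is $y_a(k+\omega/v)\pm2\delta$, up to a constant. Because $\omega''(k_*)=0$, its derivative with respect to $\xi$ is $(y_a/L)\gamma\xi^2+O(L^{-1/3})$, which is bounded. Parseval's theorem then gives

$$\begin{aligned}\|g_a\|_2^2&=\frac{vL^{-1/3}}{2\pi}\big[\|\chi\|_2^2+o(1)\big],\\ \|(t-t_a)g_a\|_2^2&=\frac{L^{1/3}}{2\pi v}\big[\|\chi'\|_2^2+(\gamma y_a/L)^2\|\xi^2\chi\|_2^2+o(1)\big].\end{aligned}\tag{4.15}$$

The Cauchy-Schwarz inequality with weight $\mu+(t-t_a)^2/\mu$, optimized over $\mu$, yields Carlson's inequality $\|g\|_1^2\le2\pi\|g\|_2\|(t-t_a)g\|_2$. Hence

$$\|g_a\|_1^4\le\|\chi\|_2^2\big[\|\chi'\|_2^2+(\gamma y_a/L)^2\|\xi^2\chi\|_2^2\big]+o(1).\tag{4.16}$$

Each pulse thus has bounded area, although it excites about $L^{2/3}$ modes with amplitudes of order one. From (4.15) we also have

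$$\int_{|t-t_a|>s}|g_a|\,dt\le CL^{1/6}s^{-1/2}.\tag{4.17}$$

#### 4.2.2 Exact Decoupling in a Finite Time

The ideal forces have infinite tails. We remove them while preserving (4.12), using methods from the theory of nonharmonic Fourier series that go back to Ingham [21]. Let $f^0$ be either ideal force.

Fix $\Delta<\omega_*$ so that $[\omega_*-\Delta,\omega_*+\Delta]$ lies strictly inside the band, and call the modes in this interval *inner*. By (4.7), their frequencies are at least $c/L$ apart. Choose a smooth even function $0\le\psi\le1$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $t_0=C_1L$, with $C_1$ a large constant.

*Truncation.* By (4.15), the tail $h=[1-\psi(t/t_0)]f^0$ obeys

$$\|th\|_2\le CL^{1/6},\qquad\|h\|_2\le CL^{-5/6},\qquad\|h\|_1\le CL^{-1/3}.$$

Applying the Sobolev inequality on disjoint intervals of length $c/L$ gives

$$\sum_{\rm inner}|\tilde h(\omega_p)|^2\le C\big(L\|\tilde h\|_2^2+L^{-1}\|\tilde h'\|_2^2\big)\le CL^{-2/3}.$$

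*Inner modes.* We seek a correction

$$r(t)=t_0^{-1}\psi(t/t_0)\sum_{\rm inner}z_pe^{-i\omega_pt}$$

with $\tilde r=\tilde h$ at every inner frequency. The matrix of these equations is $\tilde\psi\big(t_0(\omega_p-\omega_{p'})\big)$. Its diagonal elements are at least 1. Since $|\tilde\psi(s)|\le C/s^2$, its off-diagonal absolute row sums are below $1/2$ for large $C_1$.

A solution therefore exists, with $\sum|z_p|^2\le CL^{-2/3}$. As $\psi^2\le\psi$, the same matrix gives $\|r\|_2\le CL^{-5/6}$. The force $f^1=f^0-h+r$ is supported on $[-t_0,t_0]$, and its transform vanishes at the inner frequencies.

*Other modes.* Put

$$\tilde f=\Pi\tilde f^1,\qquad\Pi(\omega)=\prod_\nu\Big[1-\sin^6\frac{\pi(\omega-\omega_*)}{2(\nu-\omega_*)}\Big],\tag{4.18}$$

where $\nu$ runs over all the remaining frequencies $\pm\omega_p$. Then $f$ satisfies (4.12) exactly. It is a finite combination of copies of $f^1$, shifted by at most $6\pi N/\Delta$, so its duration is $O(N)$.

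Furthermore $0\le\Pi\le1$, and

$$1-\Pi\le CN(\omega-\omega_*)^6\le C/L$$

on the support of $\tilde f^0$. Hence $\|f-f^0\|_2\le CL^{-5/6}$. We apply Cauchy-Schwarz on a window of length $O(N)$ that contains $[-t_0,t_0]$ and the support of $f$, and we use the bound on $\|h\|_1$ outside it. The result is

$$\|f-f^0\|_1\le CL^{-1/3}.\tag{4.19}$$

Finally, the peak amplitude obeys

$$2\pi|f(t)|\le\|\tilde f^1\|_1\le C\|\tilde f^0\|_1+Ct_0^{-1}\sum|z_p|\le CL^{-1/3}.\tag{4.20}$$

#### 4.2.3 The Gate Phase

Let $g_a^\circ$ be the part of $g_a$ within $d/2v$ of $t_a$. These four pulses do not overlap. By (4.17) and (4.19), replacing $f_m$ and $f_n$ by $g_1^\circ+g_3^\circ$ and $g_2^\circ+g_4^\circ$ changes them by $O(\mu)$ in area, where $\mu=L^{-5/24}$. By (4.11), the change in (4.13) is

$$O(\eta^2\mu d^{-1/3})=o(\eta^2L^{-1/3}).$$

Now $G_{mn}$ is odd. A pulse $a$ on ion $m$ and a pulse $a'$ on ion $n$ therefore contribute

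$$\mathrm{sgn}(t_{a'}-t_a)\sum_p\eta_p^2b^{(p)}_mb^{(p)}_n\,\mathrm{Im}\Big[\tilde F_{a'}(\omega_p)\overline{\tilde F_a(\omega_p)}\Big],$$

where $F_a=\mathrm{Re}\,g^\circ_a$ and $\tilde F_a(\omega_p)=\frac12\tilde g_a(\omega_p)+O(\mu)$. The functions $\tilde g_a$ involve $O(L^{2/3})$ modes, each with $b_m^{(p)}b_n^{(p)}=O(1/L)$. For the rest we use $\sum_p|b^{(p)}_mb^{(p)}_n|\le1$. Dropping the terms $O(\mu)$ then costs

$$O\big(\eta^2(\mu L^{-1/3}+\mu^2)\big)=o(\eta^2L^{-1/3}).$$

At the mode frequencies $\tilde g_3=-\tilde g_1$ and $\tilde g_4=-\tilde g_2$. The pairs $(1,2)$, $(3,2)$ and $(3,4)$ contribute equally, and the pair $(1,4)$ contributes with the opposite sign. Thus

$$\vartheta=\frac12\sum_p\eta_p^2\,\chi(\xi_p)^2\,b^{(p)}_mb^{(p)}_n\cos dk_p+o(\eta^2L^{-1/3}).\tag{4.21}$$

We insert (4.10), and use

$$4\sin u\,\sin u'\cos(u'-u)=1+\cos2(u'-u)-\cos2u-\cos2u'.$$

Since $\sum_p\chi(\xi_p)^2=L^{2/3}\big(\|\chi\|_2^2/\pi+o(1)\big)$, we obtain

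$$\begin{aligned}\vartheta=\frac{\eta^2\|\chi\|_2^2}{4\pi L^{1/3}}\Big[&1+\langle\cos2dk\rangle-\langle\cos2(mk+\delta)\rangle-\langle\cos2(nk+\delta)\rangle\\&+O\big(m^{-2}+(L-n)^{-2}\big)+o(1)\Big].\end{aligned}\tag{4.22}$$

Here $\langle\cdot\rangle$ is the average over modes with weight $\chi^2$.

For $j=d$, $m$ or $n$, we have $e^{2ijk_p}=e^{2\pi ijp/L}e^{-4ij\delta/L}$, and the second factor has bounded variation. Summation by parts bounds the corresponding average by $CL^{1/3}/\min(j,L-j)$. If both ions are at least $N^{1/2}$ sites from the ends, the bracket in (4.22) is therefore $1+o(1)$.

Multiplying both forces by $\alpha$ multiplies $\vartheta$ by $\alpha^2$ and preserves (4.12). So $\vartheta=\pi/4$ exactly for a value

$$\alpha=\frac{\pi L^{1/6}}{\eta\|\chi\|_2}\,[1+o(1)].$$

With (4.16), (4.19) and (4.20), this proves (2.7) for such pairs.

To find the constant, consider $\chi=\exp(-\xi^2/2s^2)$. The mean of the four numbers $(y_a/L)^2$ is at most $5/4$. By concavity of the fourth root, (4.16) gives

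$$\eta\mathcal A\le4\pi L^{1/6}\Big[\frac1{2s^2}+\frac{15}{16}\gamma^2s^4+o(1)\Big]^{1/4}.$$

At $s^6=4/15\gamma^2$, the coefficient of $(\gamma L)^{1/6}$ is $4\pi(3/4)^{1/4}(15/4)^{1/12}<13.06$. A smooth cutoff far enough out makes $\chi$ compactly supported, and changes this number arbitrarily little. This proves (2.8).

#### 4.2.4 Arbitrary Pairs of Ions

We first construct a gate between neighbours, by driving above the band. Apply to both ions the force $f$ obtained by filtering

$$f^0=L^{-1/3}\psi(L^{-1/3}t)\,e^{-2it}$$

with (4.18), now taking $2$ in place of $\omega_*$ and including all the frequencies $\pm\omega_p$. Condition (4.12) holds, the duration is $O(N)$, and $|f|\le CL^{-1/3}$. Also

$$\|f-f^0\|_2\le CN\|(\omega-2)^6\tilde f^0\|_2\le CL^{-7/6},$$

so that $\|f-f^0\|_1\le CL^{-2/3}$.

For $F=\mathrm{Re}\,f^0$, two integrations by parts give

$$\int_{-\infty}^tF(s)\frac{\sin\omega_p(t-s)}{\omega_p}\,ds=\frac{F(t)}{\omega_p^2-4}+O(L^{-2/3}).$$

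Consequently

$$\vartheta=-2\eta^2\omega_*\big[(4-K)^{-1}\big]_{m,m+1}\int F^2dt+O(\eta^2L^{-2/3}).$$

The elements of $K$ are non-negative, so the Neumann series bounds the matrix element below by $\kappa/16$. Hence $|\vartheta|\ge c\eta^2L^{-1/3}$. Rescaling the forces, and reversing one of them, gives a gate that obeys (2.7).

Next take $n=\lfloor3L/4\rfloor$ and $m\le L/2+1$. The bracket in (4.22) becomes

$$2\langle\sin^2(mk+\delta)\rangle+O(m^{-2})+o(1).$$

Now $\sin^2u+\sin^2(u+k)\ge1-|\cos k|$. Once $m$ exceeds a fixed number, the bracket therefore exceeds $c$ for at least one of the ions $m$ and $m+1$.

Every ion in the left half is thus within a bounded number of sites of an ion that has a gate with ion $n$ obeying (2.7). By reflection, the same is true of the right half and ion $L-n$. Ions $n$ and $L-n$ are joined by the gate of section 4.2.3.

Any two ions are therefore linked by a bounded number of gates. A swap consists of three CNOT gates, so we may swap one qubit along these links, perform the gate, and swap it back. This completes the proof of Result A.

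### 4.3 Laser Requirements and Error Rates

We turn to Result B. Internal operators of different ions commute. Equation (2.3) bounds the commutator of any one of $\hat X_l(s)$, $e^{\pm i\hat X_l(s)}$ with any one of $\hat X_r(t)$, $e^{\pm i\hat X_r(t)}$ by $|G_{lr}(s-t)|$ in norm. For $l\ne r$, therefore,

$$\big\|[\hat H_l(s),\hat H_r(t)]\big\|\le\Omega_l(s)\,\Omega_r(t)\,\Gamma_{lr},\qquad\Gamma_{lr}=\max_{|t'|\le t_g}|G_{lr}(t')|.\tag{4.23}$$

By symmetry, let the control be ion $m$ and the target be ion $n=m+d$. Cut the chain after ion $j$, where $m\le j<n$. Let $\hat U_<$ and $\hat U_>$ be the evolutions generated by $\hat H_<=\sum_{l\le j}\hat H_l$ and $\hat H_>=\sum_{r>j}\hat H_r$ separately, and let $\hat U$ be the true evolution.

The operator $\hat U_<^\dagger\hat U$ is generated by $\hat U_<^\dagger\hat H_>\hat U_<$. This generator differs from $\hat H_>(t)$ by at most $\int_0^t\|[\hat H_<(s),\hat H_>(t)]\|\,ds$. Hence

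$$\|\hat U-\hat U_<\hat U_>\|\le\epsilon_j\equiv\sum_{l\le j<r}\mathcal A_l\mathcal A_r\Gamma_{lr}.\tag{4.24}$$

Under $\hat U_<\hat U_>$, the final statistics of the target do not depend on the control. This is because $\hat U_<$ commutes with every internal operator of the target, and $\hat U_>$ commutes with every internal operator of the control.

Replacing $\hat U$ by this product changes any probability by at most $\epsilon_j$. By hypothesis, the probability that the target ends in $|1\rangle$ differs by at least $1/2$ between the two control values. So $\epsilon_j\ge1/4$.

We now sum over the $d$ cuts. A pair $l<r$ is separated by at most $\min(r-l,d)$ of them, so

$$\frac d4\le\sum_{l<r}\mathcal A_l\mathcal A_r\min(r-l,d)\,\Gamma_{lr}.\tag{4.25}$$

Equation (4.11) bounds $\min(r-l,d)\Gamma_{lr}$ by $C\eta^2\min(d,t_g)^{2/3}$ when $r-l<2vt_g$, and by $C\eta^2d^{3/5}$ otherwise. Since $\sum_{l<r}\mathcal A_l\mathcal A_r\le\mathcal A^2/2$, eq. (2.9) follows.

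The argument uses neither the Lamb-Dicke approximation nor any assumption about the state of the phonons. It covers relays through other ions, additional internal levels, and squeezing produced by the lasers.

## 5 Experimental Considerations

For $^{40}\mathrm{Ca}^+$ ions spaced by 5 $\mu$m, with $\omega_r=2\pi\times5$ MHz, we have $\kappa/\omega_r^2\approx0.03$. The packet travels about 0.9 sites per $\mu$s. The centres of the four pulses span a time $(2L+d)/v$, which is at most about 0.3 ms for 100 ions.

In the limit of small $\kappa$, eq. (2.8) becomes $\eta\mathcal A\le11.4\,N^{1/6}$. For comparison, four pulses applied to one mode shared equally by the ions require $\eta\mathcal A=(8\pi N)^{1/2}\approx5.0\,N^{1/2}$. The ratio of these expressions is about 2 for 100 ions and 4.4 for 1000 ions. These figures use only the leading terms. We have not evaluated the corrections at such values of $N$, nor the constant in the total duration.

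By (4.15), the integral $\int|f|^2dt$ for our gate is of order $\eta^{-2}$. This agrees with the estimate of [10] for a duration of order $N$. The saving comes from concentrating the light in a fraction $N^{-2/3}$ of the gate time, which a quadratic cost function does not reward. To obtain it, both Raman beams must be addressed to the ions and shaped in time.

The results have the following limitations.

1. Result A is exact for the force Hamiltonian (2.6). We have not estimated corrections beyond the Lamb-Dicke approximation, or the effects of heating and frequency drift. The last two become more serious as the gate lengthens.
2. Both results concern the transverse modes of the equally spaced chain (2.1). A harmonic axial well needs a separate analysis.
3. Result B does not cover ion transport, electrical modulation of the trap, measurement with classical feed-forward, or durations much longer than $N$.

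## 6 Summary and Conclusions

The $N^{1/2}$ growth of the spontaneous emission error found by Hughes *et al.* can be avoided without moving the ions or weakening the trap. In an equally spaced chain, pulses that launch and reabsorb a wave packet at the inflection point of the transverse band give an exact gate between any two ions, with error proportional to $N^{1/6}$. Among laser-driven gates of duration $O(N)$ on these modes, this exponent is the least possible, and a linear duration is necessary to attain it. The length of chain allowed by a given tolerance for scattering therefore grows as the sixth power of that tolerance, where previously it grew as the square.
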